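\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}

\title{Independent Variables and the Moments of\\ Unitary Invariant Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jonnadula, Keating and Mezzadri expressed the joint moments of the traces of Gaussian, Laguerre and Jacobi unitary random matrices as sums of characters of the symmetric group. We give one short proof for the three ensembles. An integration by parts replaces the eigenvalues by independent normal, gamma or beta variables, and the formulae are read off from the moments of these variables. The proof uses no orthogonal polynomials, Selberg integrals or Wick expansions, and it holds for every matrix size. The same step gives the joint moments of the characteristic polynomials. We also derive, with smaller bounds, their estimates for the rate of convergence of the moments of Chebyshev statistics in the Gaussian ensemble.
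\end{abstract}

\section{Introduction}

Averages of symmetric functions of the eigenvalues of a Haar unitary matrix can be computed by expanding in Schur polynomials. Diaconis and Shahshahani \cite{DS} treated products of traces in this way, and Bump and Gamburd \cite{BG} treated characteristic polynomials. Jonnadula, Keating and Mezzadri \cite{JKM} obtained the counterparts of these results for the Gaussian (GUE), Laguerre (LUE) and Jacobi (JUE) unitary ensembles. Our main purpose is to simplify the proof of their formulae for the joint moments of traces \cite[Thm.~2.2]{JKM}.

These formulae are equivalent to evaluations of the mean of a Schur polynomial, which go back, in other forms, to Di Francesco and Itzykson \cite{DI}, Hanlon, Stanley and Stembridge \cite{HSS} and Kadell \cite{Kadell}, among others. Several proofs are available. In \cite{JKM} one constructs multivariate Hermite, Laguerre and Jacobi polynomials, finds their norms, and expands the Schur polynomials in each family by means of the univariate inversion formulae; see also Mishnyakov \cite{Mish}. A second method applies Andr\'eief's identity and evaluates the resulting determinant of moments for each weight. For the GUE this requires a splitting by parity and gives a signed product \cite[Sec.~2.2]{FLSY}, which must still be identified with a character. A third method combines Wick's theorem with identities for characters; see the account in \cite{MO}. It is short for the GUE, but it relies on Gaussian matrix entries and so does not apply directly to the JUE. A fourth solves the Virasoro constraints recursively \cite{MMMR,MO}.

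Here we remove one Vandermonde factor from the eigenvalue density by integrating by parts. What remains is an average over independent variables. The mean of a Schur polynomial then appears at once as the content product times a determinant of Jacobi--Trudi type, for all three weights together. There is no change of basis to compute, no normalising constant to evaluate and no determinant of moments to factorise. The only inputs are Frobenius' character formula and the moments of the normal, gamma and beta laws.

The integration by parts is the one behind Rodrigues' formula \cite{Szego}. The closest earlier statement in random matrix theory is the derivative principle of Faraut, of Christandl, Doran, Kousidis and Walter, and of Mej\'ia, Zapata and Botero, which recovers the law of the eigenvalues from that of the diagonal entries; see Kieburg and Zhang \cite{KZ} and the references there. The Gaussian case of our Lemma~\ref{lem:main} is an instance of that principle. In the other two cases our variables are not the diagonal entries, and the lemma is a relative of the densities of derivative type of Kieburg and K\"osters \cite{KK}. None of these results is assumed below. Our contribution is the use of this device to obtain a single elementary proof of the three formulae.

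The results are stated in Sec.~\ref{sec:results}, and Sec.~\ref{sec:background} recalls Frobenius' formula. In Sec.~\ref{sec:char} we prove the lemma and apply it to characteristic polynomials. The theorem on traces is proved in Sec.~\ref{sec:corr}. Sec.~\ref{sec:fluct}, which is independent of Secs.~\ref{sec:background}--\ref{sec:corr}, treats the remaining theorem of \cite{JKM}, on eigenvalue fluctuations.

\section{Statements and results}\label{sec:results}

Let $M$ be an $N\times N$ GUE, LUE or JUE matrix. Its eigenvalues $\bx=(x_1,\dots,x_N)$ have density proportional to
\[
\Delta(\bx)^2\prod_{j=1}^N w(x_j)\quad\text{on } I^N,\qquad \Delta(\bx)=\prod_{i<j}(x_i-x_j),
\]
where $I$ and $w$ are given in the table below and $\gamma,\gamma_1,\gamma_2>-1$. We write $\E_N$ for the expectation, adding a superscript $(H)$, $(L)$ or $(J)$ to specify the ensemble. Put $\delta_j=N-j$, and let $Y_1,\dots,Y_N$ be \emph{independent} random variables, with the density of $Y_j$ proportional to $\sigma^{\delta_j}w$ on $I$.
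\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
\hline\hline
 & $I$ & $w(x)$ & $\sigma(x)$ & Law of $Y_j$\\
\hline
$(H)$ & $\mathbb{R}$ & $e^{-x^2/2}$ & $1$ & $\mathcal{N}(0,1)$\\
$(L)$ & $(0,\infty)$ & $x^\gamma e^{-x}$ & $x$ & $\mathrm{Gamma}(\delta_j+\gamma+1)$\\
$(J)$ & $(0,1)$ & $x^{\gamma_1}(1-x)^{\gamma_2}$ & $x(1-x)$ & $\mathrm{Beta}(\delta_j+\gamma_1+1,\delta_j+\gamma_2+1)$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:main}
For every symmetric polynomial $f$ in $N$ variables,
\begin{equation}\label{eq:main}
\E_N[f(\bx)]=\E\big[\big(\D(\Delta f)\big)(Y_1,\dots,Y_N)\big],
\qquad
\D=\prod_{j=1}^N\frac{1}{\delta_j!}\Big(\frac{\partial}{\partial x_j}\Big)^{\delta_j}.
\end{equation}
\end{lemma}

For example, when $N=2$ the lemma gives $\E_2[\det M]=\E[2Y_1Y_2-Y_2^2]$. This is $-1$ for the GUE and $(\gamma+1)(\gamma+2)$ for the LUE.

The three theorems that follow are numbered as in \cite{JKM}.

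\begin{theorem}\label{thm:char}
Let $\varphi_0,\varphi_1,\dots$ be the monic orthogonal polynomials for $w$. Then, as polynomials in $\bt=(t_1,\dots,t_p)$,
\begin{equation}\label{eq:char}
\E_N\Big[\prod_{i=1}^p\det(t_i-M)\Big]=\frac{\det[\varphi_{N+p-k}(t_i)]_{i,k=1}^p}{\Delta(\bt)}.
\end{equation}
\end{theorem}

The multivariate polynomials $\mathcal{H}_{(N^p)}$, $\mathcal{L}^{(\gamma)}_{(N^p)}$ and $\mathcal{J}^{(\gamma_1,\gamma_2)}_{(N^p)}$ of \cite{JKM} are by definition this ratio with the classical polynomials $H_j$, $L_j^{(\gamma)}$ and $J_j^{(\gamma_1,\gamma_2)}$ in place of $\varphi_j$. The three cases stated there follow on substituting, respectively,
\[
\varphi_j=H_j,\qquad \varphi_j=(-1)^jj!\,L_j^{(\gamma)},\qquad
\varphi_j=(-1)^jj!\,\frac{\Gamma(j+\gamma_1+\gamma_2+1)}{\Gamma(2j+\gamma_1+\gamma_2+1)}J_j^{(\gamma_1,\gamma_2)}.
\]

We turn to the main result. For a partition $\lambda$ of length $l(\lambda)\le N$, padded with zeros, set
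\[
h_i=\lambda_i+N-i,\qquad
C_\lambda(N)=\prod_{i=1}^N\frac{h_i!}{\delta_i!},\qquad
G_\lambda(N,\gamma)=\prod_{i=1}^N\Gamma(h_i+\gamma+1).
\]
The empty partition is written $0$, and $\chi^\lambda_\mu$ is the value of the irreducible character $\lambda$ of the symmetric group at cycle type $\mu$. We take $1/r!=0$ for negative integers $r$.

\begin{theorem}\label{thm:traces}
Let $N\ge1$ and let $\mu=(\mu_1,\dots,\mu_l)$ be a partition of $m$. With all sums taken over $\lambda\vdash m$ such that $l(\lambda)\le N$, the following hold.

\smallskip\noindent(a) For the GUE the joint moment is zero if $m$ is odd. If $m$ is even, then
\[
\E_N^{(H)}\Big[\prod_{j=1}^l\Tr M^{\mu_j}\Big]=\frac{1}{2^{m/2}(m/2)!}\sum_\lambda\chi^\lambda_{(2^{m/2})}\chi^\lambda_\mu\,C_\lambda(N),
\]
and this is a polynomial in $N$.

\smallskip\noindent(b) For the LUE,
\[
\E_N^{(L)}\Big[\prod_{j=1}^l\Tr M^{\mu_j}\Big]=\frac{1}{m!}\sum_\lambda\frac{G_\lambda(N,\gamma)}{G_0(N,\gamma)}\,C_\lambda(N)\,\chi^\lambda_{(1^m)}\chi^\lambda_\mu.
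\]
(c) For the JUE,
\[
\E_N^{(J)}\Big[\prod_{j=1}^l\Tr M^{\mu_j}\Big]=\sum_\lambda\frac{G_\lambda(N,\gamma_1)}{G_0(N,\gamma_1)}\,C_\lambda(N)\,\chi^\lambda_\mu\,D^{(J)}_{\lambda0},
\]
where
\[
D^{(J)}_{\lambda0}=\det\left[\frac{1}{(\lambda_i-i+j)!}\,
\frac{\Gamma(2N-2i+\gamma_1+\gamma_2+2)}{\Gamma(2N+\lambda_i-i-j+\gamma_1+\gamma_2+2)}\right]_{i,j=1}^N.
\]
\end{theorem}

The statement in \cite{JKM} is the case $m\le N$, in which the condition on $l(\lambda)$ is automatic.

Finally, let $M$ be a GUE matrix and put $M_R=M/\sqrt{4N}$.\footnote{This is the scaling of \cite[Sec.~6]{JKM}, for which the limiting spectrum is $[-1,1]$. We read the $\sqrt{2N}$ in Sec.~2 of that paper as a misprint.} For $k\ge1$ let $T_k$ be the Chebyshev polynomial of the first kind, and set
\[
X_k=\Tr T_k(M_R)-\E_N^{(H)}[\Tr T_k(M_R)].
\]
Johansson \cite{Joh} proved that, as $N\to\infty$, $X_k$ converges in distribution to $Z_k\sim\mathcal{N}(0,k/4)$. Write $\mathcal{E}_{n,k}=\E_N^{(H)}[X_k^n]-\E[Z_k^n]$.

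\begin{theorem}\label{thm:rate}
For fixed $k,n\ge1$, as $N\to\infty$,
\[
\mathcal{E}_{n,k}=
\begin{cases}
0, & n\text{ odd},\ k\text{ odd},\\
d(n,k)N^{-1}+O(N^{-3}), & n\text{ odd},\ k\text{ even},\\
d(n,k)N^{-2}+O(N^{-4}), & n\text{ even}.
\end{cases}
\]
Moreover, there is a constant $K_k$, depending only on $k$, such that
\begin{equation}\label{eq:bound}
|d(n,k)|\le K_k\,n^3\Big(\frac{kn}{4e}\Big)^{n/2}.
\end{equation}
\end{theorem}

These coefficients are called $d_1,d_2,d_3$ in \cite{JKM}. For fixed $k$, each bound given there has logarithm $c\,n\log n+O(n)$, where $c=3(k+1)/8$ for odd $k\ge3$ and $c=3k/8+2/k$ for even $k$. In both cases $c\ge3/2$. The bound \eqref{eq:bound} has logarithm $\frac12n\log n+O(n)$, so it implies all of them.

\section{Background}\label{sec:background}

The Schur polynomials and the power sums in $N$ variables are
\[
S_\lambda(\bx)=\frac{\det[x_j^{h_i}]_{i,j=1}^N}{\Delta(\bx)},\qquad
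P_\mu(\bx)=\prod_{j=1}^{l}\big(x_1^{\mu_j}+\dots+x_N^{\mu_j}\big),
\]
and $\Delta(\bx)=\det[x_i^{\delta_j}]$. Let $[\bx^h]$ denote the coefficient of $x_1^{h_1}\cdots x_N^{h_N}$. For $\mu\vdash m$, Frobenius' formula \cite[Ch.~I, Sec.~7]{Mac} has the two equivalent forms
\begin{equation}\label{eq:frob}
P_\mu=\sum_{\lambda\vdash m,\ l(\lambda)\le N}\chi^\lambda_\mu S_\lambda,
\qquad
\chi^\lambda_\mu=[\bx^h]\,\Delta P_\mu.
\end{equation}

We need one standard consequence, which also appears in \cite[Sec.~5.1]{JKM}. For $s\in\{1,2\}$ and $r\in\mathbb{Z}$, let $u_s(r)$ be the coefficient of $x^r$ in $e^{x^s/s}$. Extracting coefficients row by row from $\det[x_i^{\delta_j}e^{x_i^s/s}]=\Delta\,e^{P_{(s)}/s}$ gives, for $\lambda\vdash m$,
\begin{equation}\label{eq:JT}
\det[u_s(h_i-\delta_j)]_{i,j=1}^N=[\bx^h]\,\Delta\,e^{P_{(s)}/s}=
\begin{cases}
\dfrac{\chi^\lambda_{(s^{m/s})}}{s^{m/s}(m/s)!}, & s\mid m,\\[8pt]
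0, & \text{otherwise},
\end{cases}
\end{equation}
since only the part of degree $m$ of the exponential contributes.

\section{Correlation functions of characteristic polynomials}\label{sec:char}

We begin with the lemma, on which both Thm.~\ref{thm:char} and Thm.~\ref{thm:traces} rest.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For $0\le r\le b$, direct differentiation shows that $(\sigma^bw)^{(r)}$ is $\sigma^{b-r}w$ times a polynomial of degree at most $r$. When $r<b$, its product with any polynomial tends to zero at both ends of $I$. We may therefore integrate by parts $b=\delta_j$ times without boundary terms. This gives a polynomial $q_j$ of degree at most $\delta_j$ such that
\begin{equation}\label{eq:parts}
\frac{1}{\delta_j!}\,\E\big[g^{(\delta_j)}(Y_j)\big]=\int_I g\,q_j\,w\,dx
\qquad\text{for all polynomials } g.
\end{equation}
By independence, the right-hand side of \eqref{eq:main} equals
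\[
\int_{I^N}f\,\Delta\,Q\,\prod_{j=1}^Nw(x_j)\,dx_j,\qquad Q(\bx)=\prod_{j=1}^Nq_j(x_j).
\]
Since $f\Delta$ is alternating, we may replace $Q$ by $\frac1{N!}\sum_{\pi\in\mathcal{S}_N}\sgn(\pi)\,Q(x_{\pi(1)},\dots,x_{\pi(N)})$. This polynomial is alternating, hence divisible by $\Delta$, and its degree is at most $\sum_j\delta_j=\deg\Delta$. It is thus a constant multiple of $\Delta$. So the right-hand side of \eqref{eq:main} is $c\,\E_N[f]$, with $c$ independent of $f$. Taking $f=1$ gives $c=\D\Delta=[\bx^\delta]\Delta=1$.
\end{proof}

Formula \eqref{eq:char} is due to Br\'ezin and Hikami \cite{BH}, and we use their idea of absorbing the characteristic polynomials into a larger Vandermonde determinant.

\begin{proof}[Proof of Thm.~\ref{thm:char}]
Let $\ell_j(g)$ be the common value of the two sides of \eqref{eq:parts}. The left-hand side shows that $\ell_j(\varphi_a)$ is $0$ for $a<\delta_j$ and $1$ for $a=\delta_j$. The right-hand side shows that it is $0$ for $a>\delta_j$. With $\bz=(t_1,\dots,t_p,x_1,\dots,x_N)$ we have
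\[
\Delta(\bt)\,\Delta(\bx)\prod_{i=1}^p\prod_{j=1}^N(t_i-x_j)=\Delta(\bz)=\det[\varphi_{N+p-k}(z_i)]_{i,k=1}^{N+p}.
\]
By the lemma, $\Delta(\bt)\,\E_N[\prod_i\det(t_i-M)]$ is obtained by applying $\ell_j$ to row $p+j$ for each $j=1,\dots,N$. The last $N$ rows become those of the identity matrix, which leaves the upper left $p\times p$ minor.
\end{proof}

\section{Correlations}\label{sec:corr}

\subsection{Moments of Schur polynomials}

Put $a_j(r)=\E[Y_j^r]/r!$ for $r\ge0$, and $a_j(r)=0$ for $r<0$.

\begin{proposition}\label{prop:schur}
In each of the three ensembles, for $l(\lambda)\le N$,
\begin{equation}\label{eq:schur}
\E_N[S_\lambda]=C_\lambda(N)\det[a_j(h_i-\delta_j)]_{i,j=1}^N.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:main} with $\Delta S_\lambda=\det[x_j^{h_i}]$. Column $j$ involves only $x_j$ and the $Y_j$ are independent, so we may differentiate and average entry by entry. The $(i,j)$ entry becomes $(h_i!/\delta_j!)\,a_j(h_i-\delta_j)$. The factorials come out of the rows and columns as $C_\lambda(N)$.
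\end{proof}

\subsection{Joint moments of traces}

\begin{proof}[Proof of Thm.~\ref{thm:traces}]
Since $\prod_j\Tr M^{\mu_j}=P_\mu(\bx)$, equations \eqref{eq:frob} and \eqref{eq:schur} give
\[
\E_N\Big[\prod_{j=1}^l\Tr M^{\mu_j}\Big]=\sum_\lambda\chi^\lambda_\mu\,C_\lambda(N)\det[a_j(h_i-\delta_j)]_{i,j=1}^N.
\]
It remains to insert the moments of $Y_j$.

\smallskip\noindent\textit{Gaussian case.} Since $\E[e^{xY_j}]=e^{x^2/2}$, we have $a_j=u_2$, and \eqref{eq:JT} gives the formula in (a). Also $C_\lambda(N)=\prod_{(i,j)\in\lambda}(N-i+j)$, and this product vanishes when $l(\lambda)>N$. The sum may therefore be extended to all $\lambda\vdash m$, which shows that it is a polynomial in $N$.

\smallskip\noindent\textit{Laguerre case.} The gamma integral gives
\[
a_j(h_i-\delta_j)=\frac{\Gamma(h_i+\gamma+1)}{\Gamma(\delta_j+\gamma+1)}\,u_1(h_i-\delta_j).
\]
The gamma functions come out of the determinant as $G_\lambda(N,\gamma)/G_0(N,\gamma)$, and \eqref{eq:JT} gives (b).

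\smallskip\noindent\textit{Jacobi case.} The beta integral gives
\[
a_j(h_i-\delta_j)=\frac{\Gamma(h_i+\gamma_1+1)}{\Gamma(\delta_j+\gamma_1+1)}\cdot
\frac{1}{(h_i-\delta_j)!}\,\frac{\Gamma(2\delta_j+\gamma_1+\gamma_2+2)}{\Gamma(h_i+\delta_j+\gamma_1+\gamma_2+2)}.
\]
The first fraction comes out as $G_\lambda(N,\gamma_1)/G_0(N,\gamma_1)$. Moving each factor $\Gamma(2\delta_j+\gamma_1+\gamma_2+2)$ from column $j$ to row $j$ turns the remaining determinant into $D^{(J)}_{\lambda0}$. This is (c).
\end{proof}

\section{Eigenvalue fluctuations}\label{sec:fluct}

In \cite{JKM}, Thm.~\ref{thm:rate} is derived from bounds on characters, and the decay of the cumulants is then obtained separately from ribbon graphs. If the cumulants are taken first, no bounds on characters are needed.

\subsection{Cumulants}

The next statement is a form of the classical genus expansion \cite{BIZ}; see also \cite[Sec.~6.2]{JKM}. We include the usual proof.

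\begin{proposition}\label{prop:cum}
For $r\ge2$, the $r$th cumulant of $X_k$ equals $N^{2-r}R_r(N^{-2})$, where $R_r$ is a polynomial depending only on $k$ and $r$.
\end{proposition}

\begin{proof}
Joint cumulants of order at least two are multilinear and unaffected by additive constants. It suffices, then, to show that the joint cumulant of $\Tr M_R^{m_1},\dots,\Tr M_R^{m_r}$ has this form whenever all $m_i\ge1$.

Let $m=\sum_i m_i$, and let $\tau\in\mathcal{S}_m$ have cycles of lengths $m_1,\dots,m_r$, so that
\[
\prod_{i=1}^r\Tr M^{m_i}=\sum_{b_1,\dots,b_m=1}^N\ \prod_{s=1}^mM_{b_sb_{\tau(s)}}.
\]
The entries of $M$ are centred and jointly Gaussian, and $\E_N^{(H)}[M_{ab}M_{cd}]$ is $1$ if $(a,b)=(d,c)$ and $0$ otherwise. In Wick's theorem a pairing $\pi$, viewed as a fixed-point-free involution, thus imposes $b_s=b_{\tau\pi(s)}$ for all $s$. Hence
\[
\E_N^{(H)}\Big[\prod_{i=1}^r\Tr M_R^{m_i}\Big]=\sum_\pi2^{-m}N^{\cyc(\tau\pi)-m/2},
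\]
where $\cyc$ counts cycles and the sum is empty for odd $m$. Regard the cycles of $\tau$ as the vertices of a graph whose edges are the pairs of $\pi$. Each summand factorises over the connected components. By the moment--cumulant relation, the joint cumulant is the same sum restricted to connected graphs.

For such a graph, multiply $\tau$ by the $m/2$ commuting transpositions of $\pi$ one at a time, starting with the $r-1$ edges of a spanning tree. Each of these merges two cycles, so a single cycle results. Each of the other $m/2-r+1$ transpositions changes the number of cycles by $\pm1$. If $g$ of them lower it, then $\cyc(\tau\pi)-m/2=2-r-2g$, as required.
\end{proof}

\subsection{Moments}

\begin{proof}[Proof of Thm.~\ref{thm:rate}]
For odd $k$, the symmetry $M\mapsto-M$ shows that the odd moments of $X_k$ vanish. For every $k$, Prop.~\ref{prop:cum} gives the identity of formal power series
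\begin{equation}\label{eq:gen}
\sum_{n\ge0}\E_N^{(H)}[X_k^n]\frac{\xi^n}{n!}=\exp\Big(\sum_{r\ge2}N^{2-r}R_r(N^{-2})\frac{\xi^r}{r!}\Big).
\end{equation}
The right-hand side is unchanged under $(\xi,N)\mapsto(-\xi,-N)$. So the $n$th moment is a polynomial in $1/N$ with the parity of $n$, and its constant term is the $n$th moment of $\mathcal{N}(0,R_2(0))$. By the method of moments, $X_k$ converges to that law, and Johansson's theorem identifies $R_2(0)=k/4$. This is our only use of his theorem, which is also an input in \cite{JKM}.

Put $\alpha=R_3(0)/6$, $\beta=R_2'(0)/2$ and $\eta=R_4(0)/24$; these depend only on $k$. Expanded in powers of $1/N$, the right-hand side of \eqref{eq:gen} is
\[
e^{k\xi^2/8}\Big(1+\frac{\alpha\xi^3}{N}+\frac{\beta\xi^2+\eta\xi^4+\frac12\alpha^2\xi^6}{N^2}+\cdots\Big).
\]
Together with the parity, this proves the stated expansions, with
\[
d(n,k)=n!\,[\xi^n]\,\Big(\beta\xi^2+\alpha\xi^3+\eta\xi^4+\tfrac12\alpha^2\xi^6\Big)e^{k\xi^2/8}.
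\]
A term $\xi^s$ contributes only if $n-s$ is even and non-negative. In that case Stirling's formula gives, for fixed $k$ and $s$,
\[
n!\,[\xi^n]\,\xi^se^{k\xi^2/8}=\frac{n!\,(k/8)^{(n-s)/2}}{((n-s)/2)!}
=O\Big(n^{s/2}\Big(\frac{kn}{4e}\Big)^{n/2}\Big).
\]
Since $s\le6$, the bound \eqref{eq:bound} follows.
\end{proof}

\end{document}
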